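\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Adjoint conductors and simple wild parameters in every characteristic}
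\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple complex algebraic group. Kamgarpour and Sage showed that an irregular formal flat $G$-bundle has adjoint irregularity at least $\rank G$, and they determined when equality holds. We raise the bound by the rank of the automorphism group. We prove the same bound for the adjoint Swan conductor of every wildly ramified parameter of a local field, with no discreteness assumption. We then classify the parameters of conductor $\rank G$ for every $G$ and every residue characteristic. Up to conjugation and scaling there is exactly one, the local monodromy of the Kloosterman sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Gross--Reeder conjecture and its geometric analogue}
Let $G$ be a simple complex algebraic group with Lie algebra $\fg$, rank $r$, Coxeter number $h$ and Weyl group $W$. Our invariants come from the adjoint representation, so we take $G$ to be adjoint. Let $F$ be a nonarchimedean local field with residue characteristic $p$ and inertia group $I$. By a \emph{parameter} we mean a continuous homomorphism $\phi\colon I\to G$ with finite image, such as the restriction of a Langlands parameter. It is \emph{wild} if it is nontrivial on wild inertia.

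Gross and Reeder \cite{GR} conjectured that $\Sw(\Ad\phi)\ge r$ whenever $\fg^I=0$, and proved this for $p\nmid|W|$. They called $\phi$ \emph{simple wild} if $\fg^I=0$ and equality holds. The inequality is now known for all $p$. It follows from a bound on tame multiplicities that was proposed by Reeder and proved by Bushnell and Henniart; see \cite{Re18,BH20} and \cite[\S2.3]{Re21}.

Kamgarpour and Sage \cite{KS} studied the same question for flat $G$-bundles $\nabla$ on the formal punctured disk. They proved that $\Irr(\Ad\nabla)\ge r$ for every irregular $\nabla$. They also proved that equality is equivalent to $\nabla$ having slope $1/h$, and to $\nabla$ being a formal Frenkel--Gross connection. We strengthen their inequality and establish counterparts of both theorems over every nonarchimedean local field.

\subsection{A stronger inequality}

\begin{thm}\label{t:ineq}
For every irregular formal flat $G$-bundle $\nabla$,
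\[\Irr(\Ad\nabla)\ \ge\ \rank G+\rank\Aut(\nabla).\]
For every nonarchimedean local field and every wild parameter $\phi$,
\[\Sw(\Ad\phi)\ \ge\ \rank G+\rank Z_G(\phi).\]
\end{thm}

Here the rank of an algebraic group is the dimension of a maximal torus. In particular the hypothesis $\fg^I=0$ of Gross and Reeder is not needed, and a wild parameter of conductor $r$ is automatically simple wild. The proof treats all root systems and both settings at once, whereas that of \cite{KS} examines each Weyl group separately.

\begin{exam}
Let $G=\PGL_n$ and $1\le d\le n$. In either setting, add a trivial object of dimension $n-d$ to an irreducible one of dimension $d$ and conductor $1$. The adjoint conductor is $(d-1)+2(n-d)$ and the centralizer has rank $n-d$. Thus Theorem~\ref{t:ineq} is sharp for every possible rank of the centralizer.
\end{exam}

\subsection{The case of equality}
The \emph{slope} of a parameter is the largest upper ramification break of its image.

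\begin{thm}\label{t:slope}
Let $s$ be the slope of a wild parameter or of an irregular formal flat $G$-bundle. Then $s\ge 1/(h+1)$. The adjoint conductor equals $r$ if and only if $s\le 1/h$.
\end{thm}

By a theorem of Deligne \cite{De}, a uniformizer of $F$ identifies the filtered group $I/I^1$ with the corresponding group for $\bar\bF_p(\!(t)\!)$. The substitutions $t\mapsto at$, for $a\in\bar\bF_p^\times$, therefore act on conjugacy classes of parameters of slope less than $1$. We call this action \emph{scaling}.

\begin{thm}\label{t:unique}
For every $G$ and every $F$, there is exactly one wild parameter with $\Sw(\Ad\phi)=r$, up to conjugation and scaling. It corresponds to the local monodromy at $\infty$ of the Kloosterman sheaf of \cite{HNY}. If $G$ is exceptional, its slope is $1/h$, except in the following cases.
\[\begin{array}{c|ccccc}
G&G_2&F_4,\,E_6&E_7&E_8&E_8\\\hline
p&2&3&2&2,\,5&3\\
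s&1/7&1/13&3/56&1/31&7/216
\end{array}\]
\end{thm}

The new assertions are uniqueness and the values of the slope. Existence for all $p$ is due to Xu and Zhu \cite{XZ}. Gross and Reeder described the simple wild parameters for $p\nmid|W|$, and Xu and Yi \cite{XY} partly extended this to $p\nmid h$. Several of the parameters that we meet at small primes are among the examples of \cite[\S6]{GR}. Gao \cite{Gao} recently classified the simple wild parameters of $\SO_N$ for odd $p$, and type $A$ follows quickly from \cite{Ka90,BH17}. The main work here concerns the bad primes, where wild inertia need not lie in a torus.

\subsection{A conjecture of Heinloth, Ng\^o and Yun}
Conjecture 7.2 of \cite{HNY} predicts that Kloosterman sheaves are characterized by their monodromy at $0$ and their adjoint Swan conductor at $\infty$. Our results supply the local part of this prediction.

\begin{cor}\label{c:HNY}
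Let $\mathcal L$ be an $\ell$-adic $G$-local system on $\mathbb G_m$ over $\bar\bF_p$. Suppose that it is tame at $0$ with principal unipotent monodromy, and that $\Sw_\infty(\Ad\mathcal L)=r$. Then a multiplicative translate of $\mathcal L$ has the same local monodromy at $0$ and $\infty$ as the Kloosterman sheaf.
\end{cor}

For adjoint groups, this reduces Conjecture 7.2 in every characteristic to the physical rigidity of Kloosterman sheaves, which is \cite[Conjecture 7.1]{HNY}. Xu and Yi prove physical rigidity in \cite{XY}, to which we refer for the precise setting.

\subsection{Further directions}
We prove Theorems~\ref{t:ineq} and \ref{t:slope} more generally for parameters with values in $\Aut(\fg)$. In Theorem~\ref{t:unique}, however, we treat only those outer twists that our induction needs. The proof of that theorem goes case by case, and a uniform one would be of interest.

\subsection{Organization and notation}
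Section~\ref{s:ram} sets up a common language for the two settings. Section~\ref{s:key} contains two results on subalgebras, from which Theorems~\ref{t:ineq} and \ref{t:slope} are deduced in \S\ref{s:proofs}. Simple wild parameters are classified in \S\ref{s:simple}, and the remaining proofs are in \S\ref{s:end}. We identify $G$ with $\Aut(\fg)^\circ$, write $T_j$ for a torus of dimension $j$, and put $k=\bar\bF_p$.

\section{Ramification of parameters}\label{s:ram}

\subsection{The two settings}
From now on we allow $\Aut(\fg)$ as the structure group.

In the arithmetic setting, fix a topological generator $\sigma_0$ of a complement to wild inertia in $I$. Let $D=\phi(I)$, let $P$ be the image of wild inertia, and put $\sigma=\phi(\sigma_0)$. Then $D=P\rtimes\langle\sigma\rangle$, and $\sigma$ has order prime to $p$.

In the geometric setting, the differential Galois group is generated, as an algebraic group, by the exponential torus $P$ and the formal monodromy \cite{Ka87}. Let $\sigma$ be the semisimple part of the formal monodromy, and let $D$ be the closed subgroup generated by $P$ and $\sigma$. Passing to $D$ discards the nilpotent term of the Jordan form. This preserves slope and irregularity, and $\Aut(\nabla)\subset Z_G(D)$. We write $\Sw$ for the irregularity as well.

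In both settings $D$ is reductive. Assume $P\ne1$, let $s>0$ be the slope, and let $A\subset P$ be the last nontrivial step of the slope filtration of $D$. For a representation $V$ of $D$ we have the following.
\begin{enumerate}
\item[(S1)] $\Sw(V)$ is an integer between $0$ and $s\dim V$. It is additive in $V$, and it vanishes exactly when $P$ acts trivially.
\item[(S2)] $\Sw(V)=s\dim(V/V^A)+\Sw(V^A)$, and all slopes of $V^A$ are less than $s$.
\item[(S3)] $\Sw(V)\ge\dim V^\sigma-\dim V^D$.
\end{enumerate}
The first two are standard. For (S3) we may assume that $V$ is irreducible and that $P$ acts nontrivially. In the geometric setting, $\sigma$ cyclically permutes the weight spaces of $P$, which are lines, so $\dim V^\sigma\le1\le\Sw(V)$. In the arithmetic setting, $V$ extends to the Weil group of a finite unramified extension of $F$ with the same image. Then (S3) follows from the theorem of \cite{BH20}, which says that every eigenvalue of $\sigma$ on $V$ has multiplicity at most $\Sw(V)$.

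\subsection{Twisted Coxeter numbers}
We now put $r=\rank\fg^\sigma$ and let $h$ be the twisted Coxeter number of the coset $\sigma G$. These agree with the earlier $r$ and $h$ when $\sigma\in G$. Choose homogeneous generators $f_i$ of $\mathbb C[\fg]^G$, of degrees $d_i$, on which $\sigma$ acts by roots of unity of orders $e_i$. We recall from \cite[\S\S6--7]{Sp} that
\[h=\max d_ie_i,\qquad \dim\fg=\rank\fg+hr,\qquad \rank\fg<h .\]
Moreover, some element of $\sigma G$ has a nonzero semisimple eigenvector with eigenvalue $e^{2\pi i/h}$. The following observation of Springer is also used in \cite{KS}.
\begin{enumerate}
\item[(E)] If an element of $\sigma G$ has a nonzero semisimple eigenvector whose eigenvalue has finite order $b$, then $b\le h$.
\end{enumerate}
Indeed, some $f_i$ is nonzero on the eigenvector, and then $b\mid d_ie_i$.

\subsection{Ramification groups}
The next lemma applies to any finite quotient $D$ of $I$ with $P\neq1$. We write $D_j$ for the lower ramification groups.

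\begin{lem}\label{l:ram}
Let $n$ be the order of $\sigma$, and let $m$ be the prime-to-$p$ part of the denominator of $s$.
\begin{enumerate}
\item $A$ is elementary abelian and central in $P$. It is a sum of copies of a simple $\bF_p[\sigma]$-module that depends only on $s$, and $\sigma$ acts on it with order $m$.
\item The smallest positive break is a multiple of $1/n$. If it equals $1/n$, then $P/D_2$ is a nonzero subgroup of $k$ on which $\sigma$ acts by a primitive $n$th root of unity.
\item If $P$ is abelian, then $s$ has denominator $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\mathbb Q$, let $\theta_x\in k^\times$ be the value at $\sigma_0$ of the tame character attached to elements of valuation $x$. It depends only on $x$ modulo $\bZ[1/p]$. By \cite[Ch.~IV, \S2]{Se}, we have $[P,D_j]\subset D_{j+1}$, and $D_j/D_{j+1}$ embeds in $k$ with $\sigma$ acting by $\theta_{j/|D|}$, for $j\ge1$. This gives (2). It also shows that $n$ divides $j(|D_j|-|D_{j+1}|)$, because $\theta_{j/|D|}$ acts freely on the nonzero elements. If $A=D_i$ and $D_{i+1}=1$, then
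\[s|D|=\sum_{j=1}^i|D_j|=i|A|+\sum_{j<i}j(|D_j|-|D_{j+1}|).\]
Hence $\theta_s=\theta_{i/|D|}^{|A|}$ is a Galois conjugate of $\theta_{i/|D|}$, which proves (1). Part (3) is the Hasse--Arf theorem over the tame extension of degree $n$.
\end{proof}

\section{Two key results about subalgebras}\label{s:key}

\begin{lem}\label{l:weights}
Let $P\subset\Aut(\fg)$ be a nontrivial reductive subgroup, and let $S\subset G$ be a torus centralizing $P$. Then $P$ acts nontrivially on the weight space $\fg_\chi$ for at least $2\dim S$ nonzero weights $\chi$ of $S$.
\end{lem}

\begin{proof}
The set of such weights is stable under $\chi\mapsto-\chi$, by the Killing form. It therefore suffices to show that it spans $X^*(S)\otimes\mathbb Q$. Write $\fg=\fg^P\oplus\fm$ as $P$-modules. Since $[\fg^P,\fm]\subset\fm$, the space $\fm+[\fm,\fm]$ is a nonzero ideal, so $\fm$ generates $\fg$. A subtorus on which all our weights vanish acts trivially on $\fm$, hence on $\fg$. It is therefore trivial.
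\end{proof}

Suppose that $\sigma$ normalizes a connected reductive subgroup $X\subset G$ with Lie algebra $\fx$. The simple ideals of $\fx$ fall into $\sigma$-orbits. We write the sum of an orbit as $Y^e$, where $Y$ is simple and $e$ is the length of the orbit. Let $\tau=\sigma^e|_Y$, and let $r_Y$ and $h_Y$ be the twisted rank and Coxeter number of $(Y,\tau)$.

\begin{lem}\label{l:roots}
We have $\dim\fx\le\rank\fg+h\rank\fx^\sigma$.
\end{lem}

\begin{proof}
Fix an orbit $Y^e$. Choose $g$ in the simple factor of $X$ with Lie algebra $Y$ such that $g\tau$ has a nonzero semisimple eigenvector $y\in Y$ with eigenvalue $e^{2\pi i/h_Y}$. Put $\gamma=g\sigma$ and $\eta=e^{2\pi i/(eh_Y)}$. Then $\gamma^e$ acts on $Y$ as $g\tau$. Hence $\sum_{j=0}^{e-1}\eta^{-j}\gamma^jy$ is a nonzero semisimple eigenvector of $\gamma$ with eigenvalue $\eta$. By (E), $eh_Y\le h$. So $Y^e$ has $eh_Yr_Y\le hr_Y$ roots. Now sum over the orbits, using $\sum r_Y\le\rank\fx^\sigma$ and $\rank\fx\le\rank\fg$.
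\end{proof}

\section{Proofs of the inequality and the slope criterion}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:ineq}}
Let $S$ be a maximal torus of the reductive group $Z_G(D)$. We show that $\Sw(\fg)\ge r+\dim S$. Each weight space $\fg_\chi$ is stable under $D$. The space $\fg_0^D$ is the Lie algebra of $S$. The space $\fg_0^\sigma$ is the centralizer of $S$ in $\fg^\sigma$, so it has dimension at least $r$. By (S3),
\[\Sw(\fg_0)\ge r-\dim S .\]
By Lemma~\ref{l:weights} and (S1), the other weight spaces contribute at least $2\dim S$. \qed

\subsection{Proof of Theorem~\ref{t:slope}}
We have $r\le\Sw(\fg)\le s\dim\fg$. Thus $s\ge r/\dim\fg$, which is $1/(h+1)$ when $\sigma\in G$. If $s\le1/h$, then $\Sw(\fg)\le r+(\rank\fg)/h<r+1$, so $\Sw(\fg)=r$.

Conversely, suppose that $\Sw(\fg)=r$. Then $\fg^D=0$ by Theorem~\ref{t:ineq}. Put $\fx=\fg^A\ne\fg$ and $r'=\rank\fx^\sigma$. By (S2) and (S3),
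\[r-r'\ \ge\ s\dim(\fg/\fx)\ >\ 0 .\]
Lemma~\ref{l:roots} gives $\dim(\fg/\fx)\ge h(r-r')$. Hence $sh\le1$. \qed

\section{Simple wild parameters}\label{s:simple}

We now work in the arithmetic setting, and call $\phi\colon I\to\Aut(\fg)$ \emph{simple wild} if $\Sw(\fg)=r$. By \S\ref{s:proofs}, such a parameter satisfies
\begin{equation}\label{e:range}
\fg^D=0,\qquad r/\dim\fg\le s\le1/h .
\end{equation}
Since $s<1$, Deligne's theorem lets us assume that $I$ is the absolute Galois group of $k(\!(t)\!)$. For $p\nmid n$, let $I_n$ be that of $k(\!(t^{1/n})\!)$, so that $I_n^{nu}=I^u$ for $u>0$. Scaling acts trivially on the tame quotient of $I$, and every scaling of $t^{1/n}$ covers a scaling of $t$. Two parameters are \emph{equivalent} if they differ by $G$-conjugation and scaling.

\subsection{Preliminary lemmas}

\begin{lem}\label{l:scale}
Let $\sigma$ have order $n$ prime to $p$, and let $M$ be a simple $\bF_p[\langle\sigma\rangle]$-module. Consider the homomorphisms $I\to M\rtimes\langle\sigma\rangle$ of slope $1/n$ that lift the character $\sigma_0\mapsto\sigma$. Any two differ by $M$-conjugation and scaling.
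\end{lem}

\begin{proof}
Up to $M$-conjugacy, such a homomorphism is determined by its restriction $I_n\to M$, which is equivariant and has slope $1$. Put $u=t^{1/n}$. By Artin--Schreier theory, the restriction is given by a nonzero equivariant $\bF_p$-linear map $\Hom(M,\bF_p)\to ku^{-1}$. As $M$ is simple, the equivariant maps form a $k$-vector space of dimension at most one. Scaling $u$ is transitive on its nonzero elements.
\end{proof}

\begin{lem}\label{l:lift}
Let $\phi_1,\phi_2\colon I\to N$ have finite image and slope at most $1/h$. Suppose that they agree modulo an abelian normal subgroup $Z$, on which $I$ acts through a tame quotient of order $n<h$. Suppose also that $Z$ is a finite $p$-group, or a torus with $(\operatorname{Lie}Z)^I=0$. Then $\phi_1$ and $\phi_2$ are $Z$-conjugate.
\end{lem}

\begin{proof}
The cocycle $\phi_2\phi_1^{-1}$ restricts to a homomorphism $I_n\to Z$ of slope at most $n/h<1$. By the Hasse--Arf theorem it is tame. So $\phi_1$ and $\phi_2$ agree on wild inertia, whose image centralizes $Z$. It remains to conjugate $\phi_1(\sigma_0)$ to $\phi_2(\sigma_0)$ under $Z$. For a $p$-group this is the Schur--Zassenhaus theorem. For a torus it follows from the surjectivity of $1-\sigma$.
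\end{proof}

\begin{lem}\label{l:sub}
Let $\phi$ be simple wild, and let $X\subset G$ be a connected reductive subgroup normalized by $D$.
\begin{enumerate}
\item $P$ acts on $X$ by inner automorphisms. In particular $P\subset G$, and $P\subset X$ if $X$ has maximal rank.
\item For each orbit $Y^e\subset\fx$, the integer $e$ and the order of $\tau$ are prime to $p$, and $I_e\to\Aut(Y)$ is simple wild. Moreover
\begin{equation}\label{e:ratio}
e\,\dim Y/r_Y\ \ge\ h,
\end{equation}
and equality implies $Y^A=0$.
\item If $X$ is a maximal torus, then $p\nmid h$, $s=1/h$, and $\sigma$ has an eigenvalue of order $h$ on $\fx$.
\item If $X$ has maximal rank and $p$ does not divide the order of its Weyl group, then $D$ normalizes a maximal torus of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The action on the based root datum of $X$ gives a representation of $D$ of dimension at most $\rank\fg<h$. Its Swan conductor is less than $1$, so $P$ acts trivially on it.

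(2) We have $r=\Sw(\fg)\ge\dim\fg^\sigma\ge r$. So $\fg^\sigma$ is abelian, and (S3) is an equality for every subrepresentation of $\fg$. By (1), $Y^e$ is $D$-stable and is induced from the representation $Y$ of $I_e$. Tame induction preserves the Swan conductor, so $\Sw_{I_e}(Y)=\Sw(Y^e)=\dim Y^\tau=r_Y$. The rest follows from (S1), (S2) and $s\le1/h$.

(3) By (1), $P\subset X$. By Lemma~\ref{l:ram}, $s$ has denominator $m$ prime to $p$, and $\sigma$ has an eigenvalue of order $m$ on $X_*(X)\otimes k$. As $\sigma$ has order prime to $p$, it also has one on $\fx$. Thus $m\le h$ by (E), and $s\le1/h$ forces $s=1/m=1/h$.

(4) The $p$-group $P\subset X$ normalizes a maximal torus of $X$ by \cite{BS}, and so it lies in that torus. Hence $\fg^P$ has maximal rank. It has no nonzero $\sigma$-fixed vector, so it has no simple ideal. It is therefore a $D$-stable Cartan subalgebra.
\end{proof}

\subsection{The classical groups}
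Since $I$ has cohomological dimension at most one, parameters lift along central isogenies. We use three further facts about representations of $I$ with finite image.
\begin{enumerate}
\item[(F1)] An irreducible representation of dimension $d\ge2$ and Swan conductor $1$ has tame determinant. It is determined up to scaling by $d$ and its determinant \cite[Theorem 8.6.3]{Ka90}.
\item[(F2)] If moreover $d$ is even and the determinant is trivial, then it is symplectic. Indeed, it is a scaling of the local monodromy of the classical Kloosterman sheaf of rank $d$ \cite[Ch.~4]{Ka88}.
\item[(F3)] If $V$ has dimension $N$ and has the least Swan conductor among its twists by characters, then $\Sw(\End V)\ge\frac12N\Sw(V)$ \cite[Theorem AS]{BH17}.
\end{enumerate}

\begin{lem}\label{l:one}
If $G$ is classical, every simple wild parameter $I\to G$ has a lift to $\GL(V)$, $\Sp(V)$ or $\SO(V)$, according to the type, with $\Sw(V)=1$.
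\end{lem}

\begin{proof}
Put $N=\dim V$. Every lift is wild. In type $A$, (F3) gives a lift with $\Sw(V)\le2(N-1)/N<2$. In the other types, a lift of slope $s$ has $\Sw(V)\le N/h<2$. This settles type $B$, and also types $C$ and $D$ for odd $p$.

Let $p=2$ and let $G$ have type $C$ or $D$. Take a lift $V$ and a twist $V'=V\otimes\chi$ of least Swan conductor. Since $\Sw(\End V)<N^2/h$, (F3) gives $\Sw(V')<2N/h$. If the slope of $V'$ exceeds $s$, then its last ramification group acts by scalars, and so all its slopes equal $\Sw(V')/N<1$. In any case $V'$ has slope less than $1$. As $\chi^2$ occurs in $V'\otimes V'$, it is tame. So $\chi$ is a tame character times a character of order at most two, and we may assume that $V$ itself has least Swan conductor. In type $C$ we have $h=N$, and we are done.

In type $D$ we have $h=N-2$ and $N\ge8$, and it remains to exclude $\Sw(V)=2$. In that case the slope of $V$ exceeds $s$, so it is $2/N$, and the last ramification group is $\{\pm1\}$. By Lemma~\ref{l:ram}(1), $N$ is a power of $2$. Suppose that $V$ is reducible. Then it has two constituents, of even dimension and Swan conductor $1$. Neither is orthogonal, by (F2), since a tame character of order at most two is trivial. So both are isotropic, contrary to $\fg^D=0$. Thus $V$ is irreducible. Its dimension is a power of $2$ and the tame quotient has odd order, so it is irreducible under wild inertia.

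Let $A_0\subset A$ be a simple $\bF_2[\sigma]$-submodule, on which $\sigma$ acts with order $m$. By Schur's lemma, commutators in $\SO(V)$ define an equivariant surjection $P\to A_0^\vee=\Hom(A_0,\{\pm1\})$. The resulting quotient $A_0^\vee\rtimes\bZ/m$ of $D$ has slope at least $1/m$, by Lemma~\ref{l:ram}(2). So $1/m\le s\le1/(N-2)$, and $m\ge N-1$ because $m$ is odd. Squaring in $\SO(V)$ defines a $\sigma$-invariant quadratic form on $A_0$. As $A_0$ is simple and $m>1$, this form is either nondegenerate or zero.

Suppose that it is nondegenerate, with $|A_0|=4^c$. The preimage of $A_0$ is extraspecial, so $2^c\le N$. Since $A_0$ is simple and self-dual, $m\mid2^c+1$. Hence $2^c=N$ and $m=N+1$. Then $A_0$ is its own centralizer in $\PGL(V)$, so $P=A_0$, and $s$ has denominator $N+1$. This contradicts \eqref{e:range}, which reads $1/(N-1)\le s\le1/(N-2)$.

Suppose that the form is zero. The preimage of $A_0$ is then elementary abelian, and $P$ transitively permutes the $|A_0|$ characters of it that are nontrivial on $-1$. So $N\ge|A_0|\ge m+1\ge N$. Thus $V$ is an orthogonal sum of distinct characters, $\fg^{A_0}=0$, and $s=1/(N-1)=1/m$ by (S2). The quotient above now has slope exactly $s$, so $A$ maps onto $A_0^\vee$. Since $A$ is isotypic, $A_0^\vee\cong A_0$. Hence $-1$ is a power of $2$ modulo $N-1$, which is false for a power of two $N\ge8$.
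\end{proof}

\begin{prop}\label{p:classical}
If $G$ is classical, any two simple wild parameters $I\to G$ are equivalent.
\end{prop}

\begin{proof}
Take a lift as in Lemma~\ref{l:one}, and write $V=V_1\oplus V_0$, with $V_1$ irreducible of Swan conductor $1$ and $V_0$ tame. For linear and symplectic groups, $\fg^D=0$ forces $V_0=0$. In the linear case a tame twist makes $\det V$ trivial. In both cases (F1) determines $V$ up to scaling.

In the orthogonal case, $\fg^D=0$ forces $V_0$ to be a sum of distinct tame characters of order at most two. If $p=2$, then $V_0$ is trivial of dimension at most one. Hence $\det V_1=1$, and $\dim V_1$ is odd by (F2). If $p$ is odd, the last ramification group has no self-dual character on $V_1$, so $\dim V_1$ is even. By (F2), $\det V_1$ is then the quadratic character $\varepsilon$, and so $V_0$ is $\varepsilon$ or $\varepsilon\oplus1$. In all cases $\dim V$ determines $V_0$, $\dim V_1$ and $\det V_1$, and (F1) applies again.

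Finally, isomorphic symplectic or orthogonal representations are conjugate under the isometry group. In the orthogonal case $V$ has a summand of odd dimension, so they are conjugate under $\SO(V)$.
\end{proof}

\subsection{The exceptional groups: structure}
The \emph{type} of a parameter is that of $\fg$, with the order of $\sigma$ in $\Out(\fg)$ as a left superscript when it exceeds one. We consider the types
\begin{equation}\label{e:types}
A_1\ (p=2),\quad {}^2\!A_2\ (p=3),\quad {}^3\!D_4\ (p=2),\quad {}^2\!E_6\ (p\ne2),\quad G_2,\ F_4,\ E_6,\ E_7,\ E_8 .
\end{equation}

\begin{table}[ht]
\[\begin{array}{c|ccccccccc}
\text{type}&A_1&{}^2\!A_2&{}^3\!D_4&{}^2\!E_6&G_2&F_4&E_6&E_8&E_8\\\hline
p&2&3&2&3&2&3&3&2&5\\
s&1/3&1/8&1/14&2/39&1/7&1/13&1/13&1/31&1/31\\
|A|&2^2&3^2&2^3&3^3&2^3&3^3&3^3&2^5&5^3\\
|Z_G(A)|&2^2&3^2&2^9&3^6&2^3&3^3&3^6&2^{15}&5^3
\end{array}\]
\caption{The cases in which $A$ has finite centralizer.}\label{tb:J}
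\end{table}

\begin{table}[ht]
\[\begin{array}{cc|ccccc}
\text{type}&p&X&(Y,\tau)&e&Z(X)&N_G(X)/X\\\hline
G_2&3&A_2&{}^2\!A_2&1&\mu_3&\bZ/2\\
F_4&2&D_4&{}^3\!D_4&1&\mu_2^2&S_3\\
E_6&2&D_4T_2&{}^3\!D_4&1&T_2&S_3\\
E_7&2&A_1^7&A_1&7&\mu_2^3&\GL_3(\bF_2)\\
E_7&3&E_6T_1&{}^2\!E_6&1&T_1&\bZ/2\\
E_8&3&A_2^4&{}^2\!A_2&4&\mu_3^2&\GL_2(\bF_3)
\end{array}\]
\caption{The inductive cases. Each $X$ is generated by a maximal torus and long root subgroups, and is unique up to conjugacy.}\label{tb:X}
\end{table}

We need two classification theorems. The first concerns elementary abelian $p$-subgroups of an exceptional adjoint group; see \cite{Gr}, and also \cite{CLSS} and \cite[\S8]{AGMV}. Such a subgroup has rank at most $9$. It lies in a torus unless $p=2$, or $p=3$ and $G\ne G_2$, or $p=5$ and $G=E_8$. We also use the following consequence of the classification.
\begin{enumerate}
\item[(G)] For each column of Table~\ref{tb:J}, $G$ has a single conjugacy class of elementary abelian subgroups $J$ of order $|A|$ such that $\fg^J=0$ and the normalizer of $J$ in $\Aut(\fg)$ is transitive on its subgroups of order $p$. The centralizer $Z_G(J)$ has the order shown, and $N_G(J)/Z_G(J)=\SL(J)$.
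\end{enumerate}
For exceptional $G$ these are the Jordan subgroups. For $\PGL_2$ and $\PGL_3$ they are the images of the Heisenberg groups. For $D_4$ one checks (G) as follows. Transitivity gives an element of $G$ acting on $J$ with order $7$. The squaring form on $J$, defined through $\SO_8$, is then constant on nonzero vectors. It has a nontrivial zero, so it vanishes. As $\fg^J=0$, the standard representation is the sum of the eight characters of the preimage of $J$ that are nontrivial on $-1$. This gives uniqueness, and the normalizer in $\SO_8$ is $2^7\cdot(\bF_2^3\rtimes\GL_3(\bF_2))$.

The second theorem is due to Dynkin and to Liebeck and Seitz \cite[Theorem 1, Corollary 2 and \S10]{LS}. Let $G$ be exceptional. Let $X\ne1$ be maximal among the proper closed connected subgroups stable under a given subgroup of $\Aut(\fg)$. If $X$ is reductive and is not a torus, then it has one of the following types. A tilde marks short roots.
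\[\begin{array}{c|l}
G_2&A_2,\ A_1\tilde A_1,\ A_1\\
F_4&B_4,\ D_4,\ A_1C_3,\ A_2\tilde A_2,\ A_1,\ A_1G_2\\
E_6&A_1A_5,\ A_2^3,\ D_4T_2,\ D_5T_1,\ A_2,\ G_2,\ C_4,\ F_4,\ A_2G_2\\
E_7&A_1D_6,\ A_7,\ A_2A_5,\ A_1^3D_4,\ A_1^7,\ E_6T_1,\ A_1,\ A_2,\ D_4,\ A_1^2,\ A_1G_2,\ A_1F_4,\ G_2C_3\\
E_8&D_8,\ A_1E_7,\ A_8,\ A_2E_6,\ D_4^2,\ A_4^2,\ A_2^4,\ A_1^8,\ A_1,\ B_2,\ A_1A_2,\ A_1G_2^2,\ G_2F_4
\end{array}\]

\begin{prop}\label{p:tri}
Let $\phi$ be simple wild, of a type in \eqref{e:types}. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ normalizes a maximal torus, and $p\nmid h$.
\item[(b)] $A$ is a simple $\bF_p[\sigma]$-module, $\fg^A=0$, and we are in Table~\ref{tb:J}.
\item[(c)] $D$ normalizes a subgroup $X$ as in Table~\ref{tb:X}.
\end{enumerate}
The alternative that occurs depends only on the type and on $p$.
\end{prop}

\begin{proof}
The last assertion follows from the first, since the pairs in the two tables are distinct and all have $p\mid h$. We treat the types in the order listed in \eqref{e:types}.

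Suppose first that $\fg^{A_0}=0$ for every simple submodule $A_0\subset A$. By Lemma~\ref{l:ram}, $A$ is a vector space over the field generated by $\sigma$. If its dimension were at least two, the kernel of any character of $A$ would contain a line, and this line would fix a nonzero vector of $\fg$. So $A$ is simple. By (S2), $s=r/\dim\fg$, and the rank of $A$ is the order of $p$ modulo $m$. The group $A$ lies in no torus. Among the primes for which this is possible, those missing from Table~\ref{tb:J} are $p=2$ for $F_4$ and $E_6$, $p=2,3$ for $E_7$, and $p=3$ for $E_8$. They give $m=13,19,31$ and rank $12,18,30$ respectively, which exceeds $9$. So (b) holds.

Otherwise some $Z_G(A_0)^\circ$ is a nontrivial proper $D$-stable subgroup. Choose a maximal proper closed connected $D$-stable subgroup $X\ne1$. If $X$ were not reductive, $D$ would normalize a proper parabolic subgroup, by the Borel--Tits theorem. Being finite, it would normalize a Levi factor and fix the sum of the coroots of the unipotent radical, contrary to $\fg^D=0$. So $X$ is reductive. If $X$ is a torus, it equals its centralizer by maximality, and (a) holds by Lemma~\ref{l:sub}(3). We may thus assume that $D$ normalizes no maximal torus and that $\fx$ has simple ideals.

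Every orbit of simple ideals must satisfy \eqref{e:ratio}. The ratio $\dim Y/r_Y$ is $h_Y+1$ for inner $\tau$. For outer $\tau$ we need the following values.
\[\begin{array}{ccccccccc}
{}^2\!A_2&{}^2\!A_4&{}^2\!A_7&{}^2\!A_8&{}^2\!D_4&{}^3\!D_4&{}^2\!D_5&{}^2\!D_8&{}^2\!E_6\\\hline
8&12&63/4&20&28/3&14&45/4&120/7&39/2
\end{array}\]
In type $A_1$ there is no such $X$. In type ${}^2\!A_2$ we have $h=6$, and $Y=A_1$ fails. In type ${}^3\!D_4$ we have $h=12$ and $p=2$, so $e$ is odd and $\tau$ is inner. The left side of \eqref{e:ratio} is then at most $9$, so there is no such $X$.

For ${}^2\!E_6$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ we have $h=18$, $6$, $12$, $12$, $18$, $30$. Factors with different root lengths lie in different orbits. Applying \eqref{e:ratio} to the list above leaves only the following possibilities. When $X$ has maximal rank, $p$ divides the order of its Weyl group, by Lemma~\ref{l:sub}(4).
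\begin{itemize}
\item $X=A_2$ in $G_2$, or $X=A_2^4$ in $E_8$ with $e=4$. Here $\tau$ is outer, so $p=3$.
\item $X=D_4$ in $F_4$, or $X=D_4T_2$ in type $E_6$. Here $\tau$ is a triality, so $p=2$.
\item $X=A_1^7$ in $E_7$, with $e=7$. Here $p=2$.
\item $X=E_6T_1$ in $E_7$, with $\tau$ outer. Apply the proposition to $Y$, which has type ${}^2\!E_6$. A stable maximal torus for $Y$ would give one for $G$, so $p=3$.
\item $X=A_2^3$ in type $E_6$ or ${}^2\!E_6$, with $e=3$. Then $p=2$, so the type is $E_6$ and $\tau$ is inner. Now \eqref{e:ratio} is an equality, so $Y^A=0$. This is impossible, since an elementary abelian $2$-subgroup of $\PGL_3$ lies in a torus.
\item $X=F_4$ in type $E_6$. Here $N_G(X)=X$, so $\phi$ is a simple wild parameter for $F_4$. Case (a) for $F_4$ is excluded, since the centralizer in $G$ of a maximal torus of $F_4$ is a maximal torus. In case (c) for $F_4$, the group $D$ normalizes $D_4$, and hence $D_4\cdot Z_G(D_4)^\circ=D_4T_2$. In case (b) for $F_4$, we have $p=3$, $A$ is simple, and $s=1/13$. Then $\Sw(\fg)=6=s\dim\fg$ gives $\fg^A=0$.
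\end{itemize}
In every case that is not excluded, (b) or (c) holds.
\end{proof}

\subsection{The exceptional groups: uniqueness}

\begin{prop}\label{p:exc}
Let $\phi_1,\phi_2$ be simple wild, and suppose that $\sigma_i=\phi_i(\sigma_0)$ satisfy $\sigma_1G=\sigma_2G$. Assume that $G$ is exceptional and $\sigma_i\in G$, or that the type and $p$ appear in Table~\ref{tb:J}. Then $\phi_1$ and $\phi_2$ are equivalent.
\end{prop}

\begin{proof}
Both parameters fall under the same alternative of Proposition~\ref{p:tri}.

\emph{Case} (a). We may assume that they normalize the same maximal torus $T$. By Lemma~\ref{l:sub}(3), each $\sigma_i$ has an eigenvalue of order $h$ on $\operatorname{Lie}T$, so it lifts a Coxeter element. Such lifts are conjugate under $N_G(T)$ and have order $h$ \cite{Ko,Sp}. So we may assume that $\sigma_1=\sigma_2=\sigma$. As $s=1/h$, Lemma~\ref{l:ram}(2) gives $P=A\subset T[p]$. Each primitive $h$th root of unity is a simple eigenvalue of a Coxeter element, and $p\nmid h$. Hence the simple module of Lemma~\ref{l:ram}(1) occurs exactly once in $T[p]$. So the two parameters have the same group $P$, it is a simple module, and Lemma~\ref{l:scale} applies.

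\emph{Case} (b). In each column of Table~\ref{tb:J}, $\sigma$ is transitive on the subgroups of order $p$ in $A$. By (G) we may assume that both parameters have the same group $A$. Put $C=Z_G(A)$. This is a $p$-group, and it contains the wild images of both parameters.

By Lemma~\ref{l:ram}(1), $\sigma_1$ and $\sigma_2$ are conjugate in $\GL(A)$. They are even conjugate under $\SL(A)$, since the centralizer of either is the multiplicative group of a finite field, whose norm is surjective. By (G) we may therefore assume that $\sigma_1C=\sigma_2C$. By the Schur--Zassenhaus theorem we may assume that $\sigma_1=\sigma_2=\sigma$. As $C$ is a $p$-group, the order $n$ of $\sigma$ is the least common multiple of $m$ and the order of $\sigma$ in $\Out(\fg)$.

Except in types ${}^3\!D_4$ and ${}^2\!E_6$, we have $s=1/n$. Then $P=A$ by Lemma~\ref{l:ram}(2), and Lemma~\ref{l:scale} applies.

In those two types $(n,m,h)$ is $(21,7,12)$ and $(26,13,18)$ respectively. Since $n<2h$, the smallest positive break is $1/n$. This is less than $s$, so $A$ lies in the second lower ramification group $D_2$. By Lemma~\ref{l:ram}(2), $P/D_2$ has order at least $2^6$, respectively $3^3$, which is the order of $C/A$. Thus $P=C$, the module $C/A$ is simple, and $\phi_i$ has slope $1/n$ modulo $A$. By Lemma~\ref{l:scale} we may assume that $\phi_1$ and $\phi_2$ agree modulo $A$. Since $m<h$, Lemma~\ref{l:lift} finishes this case.

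\emph{Case} (c). We may assume that both parameters normalize the same $X$. Put $Z=Z(X)$ and $\Omega=N_G(X)/X$. By Lemma~\ref{l:sub}(1), the maps $I\to\Omega$ are tame. The image of $\sigma_i$ has order $2,3,3,7,2,8$ in the successive rows of Table~\ref{tb:X}. When $\Omega$ is $\bZ/2$ or $S_3$, this determines its conjugacy class.

In the other two rows $\Omega=\GL(Z)$, and $\sigma_i$ acts irreducibly on $Z$. By Lemma~\ref{l:sub}(2) and Table~\ref{tb:J}, $\fx$ has Swan conductor $1$, and its slope is $1/21$ for $E_7$ and $1/32$ for $E_8$. The average slope of $\fg/\fx$ is therefore $6/112$, respectively $7/216$, which is larger. So $A$ centralizes $\fx$. Hence $A=Z$ and $\fg^A=\fx$, and (S2) gives
\begin{equation}\label{e:slopes}
s=3/56\ \text{ for }E_7,\qquad s=7/216\ \text{ for }E_8 .
\end{equation}
Lemma~\ref{l:ram}(1) now determines the conjugacy class of $\sigma_i$ in $\GL(Z)$.

In every row we may thus assume that the two maps $I\to\Omega$ coincide. Modulo $Z$, the parameters then differ by a cocycle with values in $X/Z$. As an $I$-group, $X/Z$ is induced from the $I_e$-group $\Aut(Y)^\circ$. The two parameters $I_e\to\Aut(Y)$ are simple wild and appear in Table~\ref{tb:J}. By case (b), they become conjugate after a scaling. By Shapiro's lemma for nonabelian $H^1$, the cocycle is then a coboundary. So we may assume that $\phi_1$ and $\phi_2$ agree modulo $Z$.

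Finally, $I$ acts on $Z$ through its image in $\Omega$, which has order less than $h$. The group $Z$ is a $p$-group or a torus, and $\fg^D=0$. Lemma~\ref{l:lift} completes the proof.
\end{proof}

\section{Proofs of the classification theorem and its corollary}\label{s:end}

\subsection{Proof of Theorem~\ref{t:unique}}
Uniqueness is given by Propositions~\ref{p:classical} and \ref{p:exc}. Xu and Zhu proved that the local monodromy at $\infty$ of the Kloosterman sheaf is a simple wild parameter; see \cite[\S1.2]{XZ}. It has slope less than $1$ by Theorem~\ref{t:slope}, so Deligne's isomorphism transfers it to every $F$ of residue characteristic $p$.

It remains to find the slopes for exceptional $G$. They are given by Lemma~\ref{l:sub}(3), Table~\ref{tb:J} and \eqref{e:slopes}, except in the four rows of Table~\ref{tb:X} with $e=1$. In these rows $P$ centralizes the center of $\fx$, so $\Sw(\fx)=r_Y$. The average slope of $\fg/\fx$ is then $1/6$, $2/24$, $4/48$ and $3/54$ respectively. Each of these equals $1/h$, so $s=1/h$ by \eqref{e:range}. \qed

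\subsection{Proof of Corollary~\ref{c:HNY}}
Identify $\bar{\mathbb Q}_\ell$ with $\mathbb C$, and let $\rho$ be the local monodromy at $\infty$. By Theorem~\ref{t:unique}, it suffices to show that $\rho$ has finite image. The image $P$ of wild inertia is finite. Let $H$ be the Zariski closure of the group generated by $\sigma=\rho(\sigma_0)$. It is commutative, and $H^\circ$ centralizes $P$. Choose an element of finite order in $\sigma H^\circ$, and let $\sigma'$ be its prime-to-$p$ part. Since $\sigma$ acts on $P$ with order prime to $p$, the element $\sigma'$ acts on $P$ as $\sigma$ does. Replacing $\sigma$ by $\sigma'$ therefore gives a parameter of adjoint conductor $r$ that is centralized by $H^\circ$. By Theorem~\ref{t:ineq} its centralizer is finite, so $H$ is finite. \qed

\end{document}
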